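\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SBim}{SBim}
\DeclareMathOperator{\JM}{JM}
\DeclareMathOperator{\FT}{FT}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\title{A short proof of the recursion for categorified Young symmetrizers in type $\mathbb{B}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \c{C}ataltepe recently expressed the categorified Young symmetrizer of type $\mathbb{B}_{n+1}$ as a semi-infinite extension built from the symmetrizer of type $\mathbb{B}_n$ and a Jucys--Murphy complex, and deduced that the cohomology of its endomorphism algebra is a polynomial ring. We give a short proof of both results. The required eigenmap is obtained from the braid relations, Rouquier's formula, and one computation in rank two. The proof uses no diagrammatic calculus and never simplifies the Jucys--Murphy complex.
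\end{abstract}

\section{Introduction}

The categorified Young symmetrizer of a finite Coxeter group is the unital idempotent complex of Soergel bimodules that kills every $B_s$. In type $\mathbb{A}$, Hogancamp~\cite{Hog18} built it by a recursion on the rank and computed its endomorphisms. That recursion underlies later work on torus link homology~\cite{EH19} and on the diagonalization of full twists~\cite{EH18}.

\c{C}ataltepe~\cite{Cat} has proved the type $\mathbb{B}$ counterpart. Write $\PP_n$ for the symmetrizer of type $\mathbb{B}_n$, $P_n$ for its image in rank $n+1$, and $\JM_{n+1}$ for the relative full twist. There are two eigenmaps
\[
t^{2n+1}P_n\xrightarrow{\ \alpha_n\ }P_n\JM_{n+1}\xleftarrow{\ \beta_n\ }qP_n ,
\]
and $\PP_{n+1}$ is the total complex of a semi-infinite zigzag of them (Proposition~\ref{prop:recursion}). Consequently (Theorem~\ref{thm:ring})
\[
H^\bullet\End(\PP_n)\cong\QQ[u_0,\dots,u_{n-1}],\qquad \deg u_i=qt^{-(2i+1)}.
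\]
The difficulty is to construct $\beta_n$. In~\cite{Cat}, the only earlier proof we know of, $P_n\JM_{n+1}$ is first reduced to an extension of $4n+3$ explicit terms, by means of a multiplication table and three families of diagrammatic cancellations. The maps into these terms are then analyzed with double leaves. The step from $\mathbb{B}_1$ to $\mathbb{B}_2$ is handled separately, and the ring structure is found with a partial trace functor~\cite{CatTr}.

We replace these computations by one identity. The complex $\JM_{n+1}$ is the square of a Rouquier complex $J$, and for any complex $X$ killing $B_1,\dots,B_n$ we show that
\begin{equation}\label{eq:intro}
XJB_{n+1}\simeq qXJ^{-1}B_{n+1}.
\end{equation}
The proof is a short induction (Lemma~\ref{lem:key}), and the identity is used twice. With $X=P_n$, it exchanges a positive braid for a negative one, so that Rouquier's formula gives the Hom vanishing we need. With $X=P_nJ$, it gives $P_n\JM_{n+1}B_{n+1}\simeq qP_nB_{n+1}$, which is the equivalence that $\beta_n$ must induce. The map $\beta_n$ and the ring structure then come from long exact sequences. The induction starts in rank zero, so no type $\mathbb{A}$ result is assumed. Beyond textbook facts about Soergel bimodules and Rouquier complexes, we quote only the existence of $\PP_n$ and Rouquier's formula, on which~\cite{Cat,CatTr} also rely.

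\subsection*{Attribution}
The results reproved here are \c{C}ataltepe's, and the bimodules $C_m$ of Lemma~\ref{lem:key} occur in the explicit complex of~\cite{Cat}. The zigzag, and the plan of constructing $\beta_n$ and computing endomorphisms in a single induction, come from~\cite{Hog18}; see also~\cite{EH17}. As in~\cite{Cat}, the obstruction to $\beta_n$ vanishes by parity. Lemma~\ref{lem:idem} is general theory from~\cite{Hog17}, and Lemma~\ref{lem:vanish} is the fact behind the partial trace of~\cite{CatTr}. Our rank two computation is a routine one for dihedral groups; compare~\cite[Chapter~9]{AMRW}. What we add is the direct proof of~\eqref{eq:intro} and its use in place of the explicit complex.

\section{Preliminaries}

The Coxeter group $W_n$ of type $\mathbb{B}_n$ acts on $R=\QQ[x_1,\dots,x_n]$, where $\deg x_i=2$. The reflection $s_1$ negates $x_1$, and $s_i$ exchanges $x_{i-1}$ and $x_i$ for $i\geq2$. The simple roots are $a_i=x_i-x_{i-1}$, with $x_0=0$. Let $\SBim_n$ be the corresponding category of Soergel bimodules, with unit $\one=R$; our reference is~\cite{EMTW}. A \emph{complex} is a bounded-above cochain complex of Soergel bimodules. Tensor products are written by juxtaposition, and $\Hom$ is the bigraded complex of morphisms.

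\subsection{Gradings and extensions of complexes}
The shifts $Q$ and $T$ raise the bimodule degree and the cohomological degree by one. As in~\cite{Cat}, put $q=Q^2$ and $t=T^2Q^{-2}$. A bigraded space is \emph{even} if it is supported in even cohomological degrees.

Let $X_0,X_1,\dots$ be complexes whose top cohomological degrees tend to $-\infty$. An \emph{extension} of the $X_i$ is a complex on $\bigoplus_iX_i$ whose differential is upper or lower triangular, with the differentials of the $X_i$ on the diagonal.

\begin{lemma}\label{lem:contract}
A complex $X$ is contractible in each of the following cases:
\begin{enumerate}
\item $X\simeq Q^aT^bX$ for some $a$ and some $b\neq0$;
\item $X$ is an extension of contractible complexes.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices that $\Hom(L,X)$ be acyclic for every Soergel bimodule $L$, since a contraction can then be built from the top degree downwards. In case (1) its cohomology is periodic and bounded above, so it is zero. In case (2), $X$ agrees in any finite range of degrees with a finite extension of contractible complexes, and such an extension is contractible.
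\end{proof}

\subsection{Soergel bimodules and induction}
Let $B_i=Q^{-1}R\otimes_{R^{s_i}}R$. Let $\epsilon_i:B_i\to q^{-1/2}\one$ be multiplication, and define $\iota_i:q^{1/2}\one\to B_i$ by $\iota_i(1)=\frac12(a_i\otimes1+1\otimes a_i)$. Thus $\epsilon_i\iota_i=a_i$. Put $\partial_if=(f-s_if)/a_i$ and $p_i(f\otimes g\otimes h)=f\partial_i(g)\otimes h$. Since $R$ has basis $1,a_i$ over $R^{s_i}$,
\begin{equation}\label{eq:quadratic}
(p_i,\ \epsilon_i\otimes\id):B_iB_i\xrightarrow{\ \cong\ }q^{1/2}B_i\oplus q^{-1/2}B_i,
\qquad p_i\circ(\iota_i\otimes\id)=\id .
\end{equation}
We also use that each $B_i$ is self-biadjoint, that $\SBim_n$ is Krull--Schmidt, and that $B_2B_1B_2\cong B_{212}\oplus B_2$.

A bimodule is \emph{non-identity} if it is a summand of a sum of shifts of nonempty products of the $B_i$. Equivalently, no shift of $\one$ is a summand of it. We say that $X$ \emph{kills} $B_i$ if $XB_i\simeq0$, and that it kills $B_i$ \emph{on the left} if $B_iX\simeq0$. If $Z$ is a complex of non-identity bimodules made from $B_1,\dots,B_m$, then Lemma~\ref{lem:contract}(2) gives
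\begin{equation}\label{eq:ideal}
X\text{ kills }B_1,\dots,B_m\quad\Longrightarrow\quad XZ\simeq0,
\end{equation}
and likewise on the left.

The induction functor $I_n:\SBim_n\to\SBim_{n+1}$ is $-\otimes\QQ[x_{n+1}]$. It is monoidal, sends $B_i$ to $B_i$, and satisfies $\Hom(\one,I_nX)=\Hom(\one,X)[x_{n+1}]$.

\subsection{Unital idempotents}
\begin{thm}[\cite{Hog20}]\label{thm:exist}
There are a complex $\PP_n$ over $\SBim_n$ and a chain map $\eta_n:\one\to\PP_n$, unique up to homotopy equivalence, such that $\PP_n$ kills $B_1,\dots,B_n$ on both sides and $\Cone(\eta_n)$ is equivalent to a complex of non-identity bimodules.
\end{thm}

Put $P_n=I_n(\PP_n)$, again with unit $\eta_n$, and put $E_n=H^\bullet\End(\PP_n)$. In rank zero, $\PP_0=\one$ and $E_0=\QQ$.

\begin{lemma}[\cite{Hog17}]\label{lem:idem}
Let $P$ be $\PP_n$ or $P_n$.
\begin{enumerate}
\item If $Y$ kills $B_1,\dots,B_n$ on the left, then $\eta_n^*:\Hom(P,Y)\to\Hom(\one,Y)$ is a quasi-isomorphism.
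\item The ring $H^\bullet\End(P)$ is graded commutative.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replace $\Cone(\eta_n)$ by a complex $Z$ of non-identity bimodules made from $B_1,\dots,B_n$. Each $\Hom(Z^k,Y)$ is acyclic by adjunction. Hence so is $\Hom(Z,Y)$, which is the limit of the tower of surjections $\Hom(Z^{\geq k},Y)$.

(2) By~\eqref{eq:ideal}, $\id\otimes\eta_n$ and $\eta_n\otimes\id$ are equivalences $P\to PP$. So every class in $H^\bullet\End(PP)$ can be written both as $f\otimes\id$ and as $\id\otimes g$. Classes of these two forms commute up to the Koszul sign.
\end{proof}

\subsection{Rouquier complexes and Jucys--Murphy complexes}
The elementary Rouquier complexes are
\[
F_i=\bigl(B_i\xrightarrow{\epsilon_i}t^{1/2}\one\bigr),\qquad
F_i^{-1}=\bigl(t^{-1/2}\one\xrightarrow{\iota_i}B_i\bigr),
\]
with $B_i$ in cohomological degree zero. Up to homotopy they are mutually inverse and satisfy the braid relations. We write $F(w)$ for the product of the $F_i$ along a reduced word for $w$. From now on $e$ denotes $+1$ or $-1$. By~\eqref{eq:quadratic},
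\begin{equation}\label{eq:FB}
F_i^eB_i\simeq q^{e/2}B_i .
\end{equation}
The first part of the next lemma lets us check that a complex kills $B_i$ using only braid relations.

\begin{lemma}\label{lem:absorb}
\begin{enumerate}
\item $X$ kills $B_i$ if and only if $XF_i^e\simeq t^{e/2}X$.
\item If $XZ\simeq0$, then $XF_i^eZ\simeq XB_iZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) and the ``only if'' in (1) discard a contractible term from a cone. If $XF_i^e\simeq t^{e/2}X$, then $q^{e/2}XB_i\simeq t^{e/2}XB_i$ by~\eqref{eq:FB}. So $XB_i\simeq0$ by Lemma~\ref{lem:contract}(1).
\end{proof}

Define $J_1=F_1$ and $J_m=F_mJ_{m-1}F_m$, and let
\[
\JM_{m}=J_{m}^2 .
\]
The word $s_m\cdots s_2s_1s_2\cdots s_m$ represents the sign change $c_m$ of $x_m$. The longest elements satisfy $w_0(W_m)=c_mw_0(W_{m-1})$, and their lengths differ by $2m-1$. So this word is reduced, $J_m=F(c_m)$, and $\ell(c_ms_i)>\ell(c_m)$ for $i<m$. Since $c_ms_i=s_ic_m$, we get $J_mF_i\simeq F_iJ_m$ for $i<m$. In particular $\JM_m\simeq\FT(W_m)\FT(W_{m-1})^{-1}$ is the relative full twist used in~\cite{Cat}. By Lemma~\ref{lem:absorb}(1),
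\begin{equation}\label{eq:PJ}
P_nJ_{n+1}\text{ and }P_n\JM_{n+1}\text{ kill }B_1,\dots,B_n .
\end{equation}

\subsection{Rouquier's formula}
Put $\nabla_y=F(y^{-1})^{-1}$. Libedinsky and Williamson~\cite[Theorem~1.1]{LW} proved that $\Hom(F(w),\nabla_y)$ is acyclic whenever $w\neq y$. Their theorem holds for every reflection faithful representation in characteristic other than $2$, and so for ours.

\begin{lemma}\label{lem:vanish}
If $w\in W_{n+1}\setminus W_n$, then $\Hom(\one,P_nF(w)^{-1})$ is acyclic.
\end{lemma}
\begin{proof}
This complex is equivalent to $\Hom(F(w),P_n)$. Since $F(w)$ is bounded, each cohomology group involves finitely many terms of $P_n$. We may therefore replace $P_n$ by a product of the bimodules $B_1,\dots,B_n$. If $ys_i>y$, then $\nabla_yB_i$ is an extension of shifts of $\nabla_y$ and $\nabla_{ys_i}$, and $\nabla_{ys_i}B_i\simeq q^{-1/2}\nabla_yB_i$. By induction, every such product lies in the triangulated category generated by the shifts of $\nabla_y$, $y\in W_n$. Now apply the theorem just quoted.
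\end{proof}

\section{Recursive relations in type $\mathbb{B}$}

Fix $n\geq0$ and put $N=2n+1$. The complex $\JM_{n+1}$ is a product of $2N$ elementary complexes, so its top term is $t^N\one$. Tensoring the inclusion of this term with $P_n$ defines $\alpha_n:t^NP_n\to P_n\JM_{n+1}$.

\begin{proposition}\label{prop:eigenmaps}
\begin{enumerate}
\item $\Cone(\alpha_n)$ is equivalent to a complex of non-identity bimodules.
\item There is a chain map $\beta_n:qP_n\to P_n\JM_{n+1}$ whose cone kills $B_1,\dots,B_{n+1}$ on both sides.
\end{enumerate}
\end{proposition}

Part (1) is immediate, because $\Cone(\alpha_n)\simeq P_n\otimes(\JM_{n+1}/t^N\one)$. By~\eqref{eq:ideal}, the proposition implies that $\alpha_n$ and $\beta_n$ are eigenmaps diagonalizing $P_n\JM_{n+1}$:

\begin{corollary}
$\Cone(\alpha_n)\Cone(\beta_n)\simeq0\simeq\Cone(\beta_n)\Cone(\alpha_n)$.
\end{corollary}

Put $v=qt^{-N}$ and $G=t^{-N}P_n\JM_{n+1}$, and regard the eigenmaps as $\alpha_n:P_n\to G$ and $\beta_n:vP_n\to G$.

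\begin{proposition}\label{prop:recursion}
Let $P'_{n+1}$ be the cone of $\alpha_n+\beta_n:\bigoplus_{i\geq1}v^iP_n\to\bigoplus_{i\geq0}v^iG$, that is,
\begin{equation}\label{eq:ladder}
P'_{n+1}=\left(
\begin{tikzcd}[ampersand replacement=\&,column sep=large]
T^{-1}vP_n \arrow[r,"\beta_n"] \arrow[dr,"\alpha_n"] \& G\\
T^{-1}v^2P_n \arrow[r,"\beta_n"] \arrow[dr,"\alpha_n"] \& vG\\
\cdots \& \cdots
\end{tikzcd}\right).
\end{equation}
Let $j:P_n\to P'_{n+1}$ be $\alpha_n$ followed by the inclusion of $G$. Then there is a homotopy equivalence $\PP_{n+1}\simeq P'_{n+1}$ carrying $\eta_{n+1}$ to $j\eta_n$.
\end{proposition}

\paragraph{The induction.}
We prove the two propositions assuming that $E_n$ is even. Section~\ref{sec:ring} then shows that $E_{n+1}\cong E_n[u_n]$ with $u_n$ even, so that $E_{n+1}$ is even too. Since $E_0=\QQ$, everything follows for all $n$.

\paragraph{Notation.}
We write $P$ for $P_n$, and $B$, $F$, $J$, $\iota$ for $B_{n+1}$, $F_{n+1}$, $J_{n+1}$, $\iota_{n+1}$.

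\subsection{Comparing $J$ with its inverse}

\begin{lemma}\label{lem:key}
Let $m\geq1$. If $X$ kills $B_1,\dots,B_{m-1}$, then $XJ_mB_m\simeq qXJ_m^{-1}B_m$.
\end{lemma}
\begin{proof}
The case $m=1$ is~\eqref{eq:FB}. For $m\geq2$, put $D_m^e=F_m^eJ_{m-1}^eB_m$, so that $J_m^eB_m\simeq q^{e/2}D_m^e$. Put $C_2=B_{212}$ and $C_m=B_mC_{m-1}B_m$ for $m\geq3$. It suffices to prove, by induction on $m$, that for all such $X$
\[
XD_m^e\simeq XC_m\qquad\text{for both signs }e .
\]

Let $m=2$. We have
\[
D_2^{+1}=F_2F_1B_2=\bigl(B_2B_1B_2\longrightarrow t^{1/2}B_2B_2\oplus t^{1/2}B_1B_2\longrightarrow tB_2\bigr).
\]
By~\eqref{eq:quadratic}, Gaussian elimination cancels the last term against one summand of $t^{1/2}B_2B_2$. The other summand is $TB_2$, and the differential maps to it by $\pm p_2\circ(\id\otimes\epsilon_1\otimes\id)$. Precomposing this with the bimodule map
\[
B_2\to B_2B_1B_2,\qquad f\otimes h\mapsto f\otimes\iota_1(1)\otimes h,
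\]
gives the scalar $\pm\partial_2(a_1)=\mp1$. So $TB_2$ cancels against a summand $B_2$ of $B_2B_1B_2$, leaving the first of the equivalences
\[
D_2^{+1}\simeq\bigl(B_{212}\to t^{1/2}B_1B_2\bigr),\qquad
D_2^{-1}\simeq\bigl(t^{-1/2}B_1B_2\to B_{212}\bigr).
\]
The second follows by the usual contravariant monoidal duality, which fixes the $B_i$ and $B_{212}$ and exchanges $F_i$ with $F_i^{-1}$. As $X$ kills $B_1$, we get $XD_2^e\simeq XB_{212}$.

Let $m\geq3$, and put $Z=XF_m^eF_{m-1}^eJ_{m-2}^e$. Since $F_m$ commutes with $J_{m-2}$, the braid relation gives
\[
ZF_m^e\simeq XF_{m-1}^eF_m^eF_{m-1}^eJ_{m-2}^e\simeq t^{e/2}Z .
\]
So $Z$ kills $B_m$, by Lemma~\ref{lem:absorb}(1). Also $XF_m^e$ kills $B_1,\dots,B_{m-2}$, since these commute with $F_m^e$, and $XC_{m-1}\simeq0$, since $X$ kills $B_{m-1}$. Using Lemma~\ref{lem:absorb}(2), the inductive hypothesis, and Lemma~\ref{lem:absorb}(2) again,
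\begin{align*}
XD_m^e=ZF_{m-1}^eB_m&\simeq ZB_{m-1}B_m=(XF_m^e)D_{m-1}^eB_m\\
&\simeq XF_m^eC_{m-1}B_m\simeq XB_mC_{m-1}B_m=XC_m .\qedhere
\end{align*}
\end{proof}

Take $m=n+1$, first with $X=P$ and then with $X=PJ$, as~\eqref{eq:PJ} allows. This gives
\begin{equation}\label{eq:two}
PJB\simeq qPJ^{-1}B,\qquad PJ^2B\simeq qPB .
\end{equation}

\subsection{Maps out of $P$}
For a complex $X$ over $\SBim_{n+1}$, put
\[
\tau(X)=H^\bullet\Hom(\one,PX)\cong H^\bullet\Hom(P,PX),
\]
where the isomorphism is Lemma~\ref{lem:idem}(1). Thus $\tau(\one)=E_n[x_{n+1}]$, and we view $E_n$ as a subspace of $\tau(\one)$. For $i\leq n$, adjunction gives
\begin{equation}\label{eq:rotate}
\tau(XB_i)\cong H^\bullet\Hom(B_i,PX)\cong H^\bullet\Hom(\one,B_iPX)=0 .
\end{equation}
Lemma~\ref{lem:vanish} gives $\tau(F^{-1})=0$, which says that
\begin{equation}\label{eq:unit}
\iota_*:q^{1/2}\tau(\one)\xrightarrow{\ \cong\ }\tau(B).
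\end{equation}
Let $Y_k$ be the product of the first $k$ of the $2N$ elementary factors of $J^2$.

\begin{lemma}\label{lem:prefix}
For $1\leq k\leq2N-1$, the inclusion of the top term $t^{k/2}\one\to Y_k$ induces an isomorphism $t^{k/2}E_n\cong\tau(Y_k)$.
\end{lemma}
\begin{proof}
For any $X$ and $i$ there is a termwise split exact sequence
\begin{equation}\label{eq:ses}
0\to t^{1/2}X\to XF_i\to XB_i\to0 .
\end{equation}
Take $X=\one$ and $i=n+1$. By~\eqref{eq:unit}, the connecting map for $\tau$ is, up to sign, multiplication by $a_{n+1}=x_{n+1}-x_n$ on $E_n[x_{n+1}]$. This is monic in $x_{n+1}$, so it is injective and $E_n$ is a complement to its image. This proves the case $k=1$, which is the only case if $n=0$.

Now let $n\geq1$. By~\eqref{eq:ses}, it suffices to show that $\tau(Y_kB_i)=0$ whenever $Y_{k+1}=Y_kF_i$ and $1\leq k\leq2N-2$. For $i\leq n$ this is~\eqref{eq:rotate}. The remaining cases are $k=N-1$ and $k=N$, where $B_i=B$. By~\eqref{eq:FB} and~\eqref{eq:two}, both $PY_{N-1}B$ and $PY_NB=PJB$ are equivalent to shifts of $PF^{-1}J_n^{-1}B$. Now $F^{-1}J_n^{-1}B$ is an extension of shifts of
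\[
F^{-1}J_n^{-1}=F(c_ns_{n+1})^{-1}\qquad\text{and}\qquad F^{-1}J_n^{-1}F^{-1}=F(c_{n+1})^{-1},
\]
and $\tau$ vanishes on both by Lemma~\ref{lem:vanish}.
\end{proof}

\subsection{Construction of the eigenmap $\beta_n$}

\begin{lemma}\label{lem:beta}
Suppose $E_n$ is even. There is a chain map $\beta_n:qP\to PJ^2$ such that
\begin{enumerate}
\item the composite $t^NE_n\xrightarrow{(\alpha_n)_*}\tau(J^2)\to H^\bullet\Hom(\one,\Cone(\beta_n))$ is an isomorphism;
\item $\Cone(\beta_n)$ kills $B_1,\dots,B_{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=Y_{2N-1}$, so that $J^2=YF$. By~\eqref{eq:FB} and~\eqref{eq:two},
\[
PYB\simeq q^{-1/2}PJ^2B\simeq q^{1/2}PB .
\]
Hence~\eqref{eq:ses} gives a distinguished triangle
\[
t^{1/2}PY\longrightarrow PJ^2\xrightarrow{\ \pi\ }q^{1/2}PB\longrightarrow .
\]
Apply $H^\bullet\Hom(\one,-)$. The outer terms become $t^NE_n$, by Lemma~\ref{lem:prefix}, and $q^{1/2}\tau(B)\cong qE_n[x_{n+1}]$, by~\eqref{eq:unit}. Both are even, so the connecting maps vanish and the sequence
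\begin{equation}\label{eq:main}
0\to t^NE_n\xrightarrow{(\alpha_n)_*}\tau(J^2)\xrightarrow{\ \pi_*\ }q^{1/2}\tau(B)\to0
\end{equation}
is exact. Since $\tau(X)\cong H^\bullet\Hom(P,PX)$, we can lift $\id_P\otimes\iota:qP\to q^{1/2}PB$ to a chain map $\beta_n:qP\to PJ^2$ with
\[
\pi\beta_n\simeq\id_P\otimes\iota .
\]

(1) By~\eqref{eq:unit}, $\pi_*(\beta_n)_*$ is an isomorphism. So $(\beta_n)_*:q\tau(\one)\to\tau(J^2)$ is injective, and by~\eqref{eq:main} its cokernel is $t^NE_n$, via $(\alpha_n)_*$. The long exact sequence of the cone gives (1).

(2) For $i\leq n$, the source and target of $\beta_n$ both kill $B_i$, by~\eqref{eq:PJ}. It remains to show that $\beta_n\otimes\id_B:qPB\to PJ^2B$ is an equivalence. Its composite with $\pi\otimes\id_B$ is homotopic to $\id_P\otimes\iota\otimes\id_B$, which has a left inverse by~\eqref{eq:quadratic}. Using the equivalence $PJ^2B\simeq qPB$ of~\eqref{eq:two}, we may therefore regard $\beta_n\otimes\id_B$ as a left invertible element of the degree zero part of $H^\bullet\End(PB)$. This algebra is finite dimensional, because $H^\bullet\End(PB)\cong H^\bullet\Hom(\one,PBB)$ by adjunction and Lemma~\ref{lem:idem}(1). In a finite dimensional algebra a left invertible element is invertible.
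\end{proof}

\subsection{Identifying $P'_{n+1}$}

\begin{proof}[Proof of Propositions~\ref{prop:recursion} and~\ref{prop:eigenmaps}(2)]
Write $M=P'_{n+1}$ and $\eta'=j\eta_n$. Since $v$ lowers cohomological degree, $M$ is a bounded-above complex with finitely many summands in each degree.

The rows of~\eqref{eq:ladder} present $M$ as an extension of shifts of $\Cone(\beta_n)$. By Lemmas~\ref{lem:beta}(2) and~\ref{lem:contract}(2), $M$ kills every $B_i$. So $M\Cone(\eta_{n+1})\simeq0$ by~\eqref{eq:ideal}.

The complex $\Cone(j)$ is the cone of $\bigoplus_{i\geq0}v^iP\to\bigoplus_{i\geq0}v^iG$, and its diagonals present it as an extension of shifts of $\Cone(\alpha_n)$. By~\eqref{eq:ideal}, both $\Cone(\alpha_n)\PP_{n+1}$ and $\Cone(\eta_n)\PP_{n+1}$ are contractible. So $j$ and $\eta_n$ become equivalences after tensoring on the right with $\PP_{n+1}$.

It follows that both maps in
\[
M\xrightarrow{\ \id\otimes\eta_{n+1}\ }M\PP_{n+1}\xleftarrow{\ \eta'\otimes\id\ }\PP_{n+1}
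\]
are equivalences. They send $\eta'$ and $\eta_{n+1}$ to the same map $\eta'\otimes\eta_{n+1}$. This proves Proposition~\ref{prop:recursion}.

Finally, the rows below the first form a subcomplex isomorphic to $vM$. This gives a termwise split exact sequence
\begin{equation}\label{eq:shift}
0\to vM\xrightarrow{\ u_n\ }M\to t^{-N}\Cone(\beta_n)\to0 .
\end{equation}
Since $M\simeq\PP_{n+1}$ kills every $B_i$ on the left, so does $\Cone(\beta_n)$. Together with Lemma~\ref{lem:beta}(2), this proves Proposition~\ref{prop:eigenmaps}(2).
\end{proof}

\section{The endomorphism ring}\label{sec:ring}

\begin{thm}\label{thm:ring}
For every $n\geq0$ there is an isomorphism of bigraded rings
\[
H^\bullet\End(\PP_n)\cong\QQ[u_0,\dots,u_{n-1}],\qquad\deg u_i=qt^{-(2i+1)}.
\]
In particular, this ring is even.
\end{thm}
\begin{proof}
The case $n=0$ is trivial. Assume the theorem for $n$. Then $E_n$ is even, so the previous section applies, and we identify $E_{n+1}$ with $H^\bullet\End(M)$. By Lemma~\ref{lem:idem}(1), the composite and the second map in
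\[
E_{n+1}\xrightarrow{\ j^*\ }H^\bullet\Hom(P,M)\xrightarrow{\ \eta_n^*\ }H^\bullet\Hom(\one,M)
\]
are isomorphisms. Hence so is $j^*$. We may therefore define $\rho:E_n\to E_{n+1}$ by $\rho(f)\circ j=j\circ I_n(f)$, and uniqueness makes $\rho$ a ring homomorphism.

Applying $H^\bullet\Hom(\one,-)$ to~\eqref{eq:shift} gives a long exact sequence
\[
\cdots\to vE_{n+1}\xrightarrow{\ u_n\ }E_{n+1}\xrightarrow{\ r\ }H^\bullet\Hom(\one,t^{-N}\Cone(\beta_n))\to\cdots .
\]
By the definition of $j$, the composite $r\rho$ is the isomorphism of Lemma~\ref{lem:beta}(1). Therefore $r$ is surjective, both $\rho$ and multiplication by $u_n$ are injective, and
\[
E_{n+1}=\rho(E_n)\oplus u_nE_{n+1}.
\]
The ring $E_{n+1}\cong H^\bullet\Hom(\one,M)$ is bounded above in cohomological degree, while $u_n$ has cohomological degree $-2N$. Iterating the decomposition thus gives $E_{n+1}=\bigoplus_{i\geq0}u_n^i\rho(E_n)$. The even element $u_n$ is central by Lemma~\ref{lem:idem}(2). Hence $E_{n+1}\cong E_n[u_n]$ as bigraded rings, with $\deg u_n=v=qt^{-(2n+1)}$. This closes the induction, and with it the proofs of Propositions~\ref{prop:eigenmaps} and~\ref{prop:recursion}.
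\end{proof}

\section{The half Jucys--Murphy complex}
The case $k=N$ of Lemma~\ref{lem:prefix} recovers one more computation from~\cite{Cat}:
\[
H^\bullet\Hom(P_n,P_nJ_{n+1})\cong t^{(2n+1)/2}\,\QQ[u_0,\dots,u_{n-1}].
\]
This space lies in odd cohomological degrees.

\section{Further questions}
The degrees in Theorem~\ref{thm:ring} are $qt^{1-d}$, where $d$ runs over the degrees of the basic invariants of $W_n$. One may ask whether the same description holds in every finite type. Our argument does not settle this, since Lemmas~\ref{lem:key} and~\ref{lem:prefix} use the particular form of the word $s_{n+1}\cdots s_1\cdots s_{n+1}$.

\begin{thebibliography}{99}

\bibitem{AMRW}
P.~N. Achar, S.~Makisumi, S.~Riche, and G.~Williamson.
\newblock Free-monodromic mixed tilting sheaves on flag varieties, 2017.
\newblock arXiv:1703.05843.

\bibitem{CatTr}
N.~\c{C}ataltepe.
\newblock The partial trace functor on Soergel bimodules in type $\mathbb{B}$, 2026.
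\newblock arXiv:2611.25072.

\bibitem{Cat}
N.~\c{C}ataltepe.
\newblock Recursive relations for categorified Young symmetrizers in type $\mathbb{B}$, 2026.
\newblock arXiv:2611.27120.

\bibitem{EH17}
B.~Elias and M.~Hogancamp.
\newblock Categorical diagonalization, 2017.
\newblock arXiv:1707.04349.

\bibitem{EH18}
B.~Elias and M.~Hogancamp.
\newblock Categorical diagonalization of full twists, 2018.
\newblock arXiv:1801.00191.

\bibitem{EH19}
B.~Elias and M.~Hogancamp.
\newblock On the computation of torus link homology.
\newblock {\em Compositio Mathematica}, 155(1):164--205, 2019.

\bibitem{EMTW}
B.~Elias, S.~Makisumi, U.~Thiel, and G.~Williamson.
\newblock {\em Introduction to Soergel Bimodules}.
\newblock RSME Springer Series, vol.~5. Springer, 2020.

\bibitem{Hog17}
M.~Hogancamp.
\newblock Idempotents in triangulated monoidal categories, 2017.
\newblock arXiv:1703.01001.

\bibitem{Hog18}
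M.~Hogancamp.
\newblock Categorified Young symmetrizers and stable homology of torus links.
\newblock {\em Geometry \& Topology}, 22(5):2943--3002, 2018.

\bibitem{Hog20}
M.~Hogancamp.
\newblock Constructing categorical idempotents, 2020.
\newblock arXiv:2002.08905.

\bibitem{LW}
N.~Libedinsky and G.~Williamson.
\newblock Standard objects in 2-braid groups.
\newblock {\em Proceedings of the London Mathematical Society}, 109(5):1264--1280, 2014.
\newblock arXiv:1205.4206.

\end{thebibliography}
\end{document}
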